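\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\KP}{\mathsf{KP}}
\newcommand{\PRA}{\mathsf{PRA}}
\newcommand{\D}{\mathsf D}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\hd}{\mathrm{hd}}
\newcommand{\tl}{\mathrm{tl}}
\newcommand{\cons}{\mathrm{cons}}
\newcommand{\Bad}{\mathrm{Bad}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\st}{\mathrm s}
\newcommand{\rs}{\rightsquigarrow}
\newcommand{\sP}{\mathsf P}
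\newcommand{\sT}{\mathsf T}
\newcommand{\case}[2]{\smallskip\noindent\textsc{Case #1} (#2).}

\begin{document}

\title{The Diamond Goodstein Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goodstein's theorem and its fractal and ouroboros extensions assert that a process terminates. They are $\Pi^0_2$ sentences, and they are unprovable because termination takes too long.

We introduce a Goodstein principle which is $\Pi^0_1$. After each base change, the number is decreased by one of finitely many rewrite rules. The principle says that if any two moves from a common position can be reconciled with two further moves on each side, then the final outcome does not depend on the choices made. We show that it is equivalent over $\PRA$ to the consistency of Peano arithmetic. Its analogue for the ordinal notations of the ouroboros process is also $\Pi^0_1$, and is equivalent to the consistency of Kripke--Platek set theory. With one move in place of two, both principles are provable in $\PRA$.
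\end{abstract}

\maketitle

\section{Introduction}

Goodstein's theorem turns the well-foundedness of $\ve_0$ into a fact about writing down numbers. One expands a number hereditarily in some base, raises the base, subtracts one, and repeats. Zero is always reached \cite{Goodstein44}, but Peano arithmetic ($\PA$) cannot prove this \cite{KirbyParis}. By letting a hierarchy of bases act at once, Fern\'andez-Duque and Weiermann \cite{Fractal} obtained a principle which is unprovable in Kripke--Platek set theory with infinity ($\KP$). Together with Morreel \cite{FMW}, they found the exact ordinals of this process and the thresholds at which it escapes weaker theories. Another variant is independent of $\mathsf{ID}_2$ \cite{GW}.

All of these principles assert termination, and they are unprovable because the time needed grows too fast. No such argument applies to a $\Pi^0_1$ sentence, which, like Goldbach's conjecture, only says that each of a list of finite checks succeeds. Yet these are the sentences that matter for Hilbert's programme. The problem of finding a mathematical $\Pi^0_1$ sentence independent of $\PA$ goes back to Friedman and Harrington; see \cite[Section 3]{Shelah}. Shelah's proposal in that paper involves notions from model theory, and Golshani \cite{Golshani} has recently returned to the question. Friedman has announced combinatorial $\Pi^0_1$ sentences which are independent of theories much stronger than ours, see e.g.\ \cite{Friedman}. Freund \cite{Freund} discusses the problem as a major open challenge, and obtains a scheme of $\Sigma^0_2$ sentences from Kruskal's theorem. We know of no earlier Goodstein principle of complexity $\Pi^0_1$.

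In this paper we ask where a Goodstein process stops. Fix finitely many rules for rewriting hereditary normal forms. A move consists in raising the base and then applying any rule that makes the number smaller. Several rules may apply, so the process branches. Our principle is the following.

\begin{quote}\itshape
If any two moves from a common position can be brought back together with at most two further moves on each side, then the position at which the process stops depends only on the position at which it starts.
\end{quote}

This is a special case of Newman's diamond lemma \cite{Newman}, and it mentions no formulas, proofs or models. We show that its hypothesis can be checked by a finite computation, so that the principle is $\Pi^0_1$. We then prove that it is equivalent to the consistency of $\PA$ (Theorem~\ref{theoPA}). The same principle for the ordinal notations of \cite{FMW}, with conditional rules, is again $\Pi^0_1$ and is equivalent to the consistency of $\KP$ (Theorem~\ref{theoKP}). Finally, we determine how the strength depends on the number of moves allowed (Theorem~\ref{theoPhase}).

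The main difficulty is that the rules must pass a test at \emph{every} position, including positions that encode nothing meaningful. So it is not enough to program Gentzen's reduction procedure. The proof that the procedure is correct must itself be turned into small diamonds. We do this in Sections~\ref{secCert} and~\ref{secRules}.

Several ideas are borrowed. Finite tests for confluence go back to Knuth and Bendix \cite{KB}. Comon \cite{Comon} solved ordering constraints for path orders, and the confluence of the corresponding ordered rewriting is decidable \cite{CNNR}; Section~\ref{secUnique} is in the same spirit. That confluence can replace induction was observed by Musser \cite{Musser}, and our detours are a form of the connectedness criterion of Winkler and Buchberger \cite{WB}. Section~\ref{secCert} also uses Moggi's laws for composing computations \cite{Moggi}, and a uniqueness rule from Goodstein's equation calculus \cite{Goodstein54}.

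\section{Branching Goodstein processes}\label{secDef}

An \emph{expression} is built from $0$ and variables by the operation $(s,t)\mapsto X^s+t$. Sums associate to the right, and we omit a final $+0$.

Let $b\geq 2$. The \emph{$b$-normal form} of $0$ is $0$. If $n=b^e+r$ with $e$ as large as possible, then the $b$-normal form of $n$ is $X^s+t$, where $s$ and $t$ are the $b$-normal forms of $e$ and $r$. This is hereditary base $b$ notation, with digits spelled out as repeated summands. For $c\geq b$, the \emph{base change} ${\uparrow}_b^c n$ is the value of this expression at $X=c$. It is strictly increasing in $n$, and its $c$-normal form is the $b$-normal form of $n$. A \emph{position} is a pair $(n,b)$, where we identify pairs that have the same normal form.

\begin{definition}
A \emph{rule} is a pair of expressions $\ell\to r$ such that every variable of $r$ occurs in $\ell$. Let $R$ be a finite set of rules. There is a \emph{move} from $(n,b)$ to $(m,c)$ if $c\geq b$, $m<{\uparrow}_b^cn$, and there are a rule $\ell\to r$ in $R$ and a substitution $\sigma$ such that $\ell\sigma$ is the $b$-normal form of $n$ and $r\sigma$ is the $c$-normal form of $m$.
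\end{definition}

\begin{definition}
A \emph{fork} is a pair of moves from the same position. It \emph{closes in $k$ moves} if some position can be reached from each of its two ends in at most $k$ moves. A position is \emph{terminal} if it admits no move. We say that $R$ has \emph{unique outcomes} if no position leads to two different terminal positions.

The principle $\D_k$ states that every finite set of rules, all of whose forks close in $k$ moves, has unique outcomes.
\end{definition}

\begin{example}
Consider the rules
\begin{align*}
X^x+X^y+z&\to X^x+z,\\
X^x+X^y+X^u+z&\to X^x+X^y+z,\\
X^{X^0+x}&\to X^x+X^x+X^x.
\end{align*}
In base $3$, the first two rules take $31=3^3+3+1$ to $28$ and to $30$, and from both of these we can move to $27$. Every fork closes in one move in this way. The third rule needs a larger base: it takes $9=3^2$ to $12=4+4+4$, which is less than ${\uparrow}_3^4 9=16$.
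\end{example}

Reading $X$ as $\om$ identifies the positions with the ordinals below $\ve_0$. There is then a move from $\alpha$ to $\beta$ exactly when $\beta<\alpha$ and the Cantor normal forms of $\alpha$ and $\beta$ form an instance of a rule. We use this description from now on. The \emph{size} of an ordinal is the number of occurrences of $X$ in its normal form.

Our base theory is primitive recursive arithmetic, $\PRA$, with first-order logic. We write $\prec$ for the usual primitive recursive order on numerical codes of ordinals. We will use Gentzen's analysis of $\PA$ in the following form; see \cite[Sections 12 and 13]{Takeuti}.

\begin{theorem}[Gentzen]\label{theoGentzen}\
\begin{enumerate}
\item $\PRA$ proves that, for every $\alpha<\ve_0$, the theory $\PA$ proves arithmetical transfinite induction up to $\alpha$.
\item There are a primitive recursive predicate $\Bad$ and primitive recursive functions $\red$ and $\ord$, the latter taking codes of ordinals as values, such that $\PRA$ proves $\neg\Con(\PA)\to\exists x\,\Bad(x)$ and
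\[\Bad(x)\to\Bad(\red\,x)\wedge\ord(\red\,x)\prec\ord\,x.\]
\end{enumerate}
\end{theorem}

\section{Uniqueness of outcomes}\label{secUnique}

Let $\cons(x,y)$ be the ordinal sum $\om^x+y$. If $\om^x+y$ is in normal form, set $\hd(\om^x+y)=x$ and $\tl(\om^x+y)=y$; also set $\hd(0)=\tl(0)=0$. A \emph{term} is built from variables and $0$ by these three operations. A \emph{local formula} is a Boolean combination of inequalities between terms. We first show that satisfiable local formulas have small solutions. The proofs in this section take place in $\PRA$.

\begin{lemma}\label{lemmCompress}
Let $A=\{x_0<\dots<x_n\}\subseteq\ve_0$ with $x_0=0$. Call $x\in A$ \emph{split} if it has normal form $\om^y+z$ with $y,z\in A$, and \emph{free} if it is neither $0$ nor split. There is a strictly increasing $\pi\colon A\to\ve_0$ such that $\pi0=0$, each split $x=\om^y+z$ is sent to the normal form $\om^{\pi y}+\pi z$, and all values of $\pi$ have size less than $4^n$.
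\end{lemma}

\begin{proof}
Let $d(u,v)\in\N\cup\{\infty\}$ be the number of ordinals in $[u,v)$. Put $K_i=2^{n-i}$ and $\delta_i=\min\{d(x_{i-1},x_i),K_i\}$. We define $\pi x_i$ by recursion on $i$. For $0$ and for split elements the value is prescribed, and for free $x_i$ we set $\pi x_i=\pi x_{i-1}+\delta_i$. If the earlier values have size at most $m$, then $\pi x_i$ has size at most $2m+2^n$, which gives the bound.

We show by induction on $i$ that the prescribed forms are normal and that
\begin{equation}\label{eqGap}
\pi x_{i-1}+\delta_i\leq\pi x_i.
\end{equation}
Note that once this is known up to $i$, the map $\pi$ is strictly increasing up to $x_i$, and
\begin{equation}\label{eqDist}
d(\pi x_j,\pi x_i)\geq\min\{d(x_j,x_i),K_i\}\qquad\text{for }j<i.
\end{equation}

Only split elements need an argument. So let $x_i=p+z$ with $p=\om^y$, and write $\hat p=\om^{\pi y}$. The leading summand of $\pi z$, if there is one, is either $1$ or $\hat q$, where $q\leq p$ is the leading summand of the last split element not above $z$. Hence $\hat p+\pi z$ is in normal form.

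Let $x_j$ be the last element before $x_i$ that is not free. Then \eqref{eqGap} says that $\pi x_j+\delta\leq\pi x_i$, where $\delta=\delta_{j+1}+\dots+\delta_i$. Observe that $\delta\leq\min\{d(x_j,x_i),K_j\}$.

\case{1}{$p=1$} Then $x_i$ is finite and $z=x_{i-1}$. So $\delta_i=1$ and $\pi x_i=\pi z+1$.

\case{2}{$p>1$ and $x_j<p$} Then $\pi x_j<\hat p\leq\pi x_i$, and $\hat p$ is a limit.

\case{3}{$p>1$ and $x_j=p+z'$} Here $z'<z$, and we have $d(x_j,x_i)=d(z',z)$ and $d(\pi x_j,\pi x_i)=d(\pi z',\pi z)$. If $z\leq x_j$, then \eqref{eqDist} gives $d(\pi z',\pi z)\geq\min\{d(z',z),K_j\}\geq\delta$. If $z>x_j$, then $\pi z>\hat p+\pi z'\geq\pi z'+\om$, so that $d(\pi z',\pi z)=\infty$.
\end{proof}

\begin{lemma}\label{lemmSmall}
If a local formula with $N$ terms, counting subterms, has a solution, then it has a solution whose entries have size less than $64^N$.
\end{lemma}

\begin{proof}
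Given a solution, let $A$ consist of $0$, the values of the $N$ terms, and the images of these values under $\hd$ and $\tl$. Take $\pi$ as in Lemma~\ref{lemmCompress}. Every non-zero value of a term is split, so $\pi$ commutes with each occurrence of $\hd$ and $\tl$ in the formula. If $\hd(v)\leq u$, then $\cons(u,v)$ is the normal form $\om^u+v$, and otherwise it is $v$. Thus $\pi$ commutes with each occurrence of $\cons$ as well. Since $\pi$ is strictly increasing, the image of the solution is a solution.
\end{proof}

\begin{corollary}\label{corTest}\
\begin{enumerate}
\item If a local formula holds for all values of its variables, then $\PRA$ proves this.
\item Provably in $\PRA$, all forks of $R$ close in $k$ moves if and only if this holds at the positions whose size is below a certain elementary function of $R$ and $k$.
\end{enumerate}
In particular, each $\D_k$, as well as $\forall k\,\D_k$, is equivalent in $\PRA$ to a $\Pi^0_1$ sentence.
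\end{corollary}

\begin{proof}
The first item is immediate. For the second, we can decide whether $x$ is an instance of $\ell$ by applying $\hd$ and $\tl$ a fixed number of times and comparing the results. Moreover, if $s$ and $t$ are normal, then $X^s+t$ is normal if and only if $\hd(t)\leq s$. So each rule acts by a term, on a set defined by a local formula. By listing all sequences of at most $k+1$ rules, we obtain a local formula which says that some fork at $x$ does not close in $k$ moves. Now apply Lemma~\ref{lemmSmall}.
\end{proof}

\begin{theorem}\label{theoUpper}
$\PRA$ proves $\Con(\PA)\to\forall k\,\D_k$.
\end{theorem}

\begin{proof}
Suppose that all forks of $R$ close in $k$ moves, but that $\alpha$ leads to two different terminal positions. The second fact is witnessed by a finite computation, so $\PA$ proves it. By Corollary~\ref{corTest}, $\PA$ also proves the first.

Now we give Newman's argument in $\PA$. We show by transfinite induction up to $\alpha$ that every $\beta\leq\alpha$ leads to exactly one terminal position. Existence is clear. For uniqueness, take two sequences of moves from a non-terminal $\beta$ to terminal positions, beginning with moves to $\gamma_1$ and $\gamma_2$. Some position is reachable from both $\gamma_1$ and $\gamma_2$, and it leads to a terminal position. By the induction hypothesis for $\gamma_1$ and $\gamma_2$, both sequences end there. Thus $\PA$ is inconsistent.
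\end{proof}

\section{Certified computations}\label{secCert}

In this section we show that equations proved by induction have proofs of a very restricted shape, which we will later turn into diamonds. We argue outside $\PRA$ here, since in the end we need only one finite object.

From now on, local formulas may contain a parameter $\theta$, and every claim about them is meant for all of its values. Set $\theta_0=\theta$ and $\theta_{c+1}=\om^{\theta_c}$. A \emph{space} is a set of tuples, defined by a local formula, whose entries lie below $\theta_c$ for some fixed $c$. A map between spaces is \emph{local} if it is given by terms on each piece of a finite partition defined by local formulas. Spaces are closed under products and, using tags and padding, under disjoint unions. The set $\N=[0,\om)$ is a space, with local successor $\cons(0,\cdot)$ and predecessor $\tl$. A \emph{rank} is a local map into some $[0,\theta_c)^d$, ordered lexicographically.

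\begin{definition}
A \emph{machine} over a space $Y$ is a space $V\supseteq Y$ of \emph{states}, with a rank and a local map $\st\colon V\to V$ which fixes each element of $Y$ and lowers the rank of every other state. The states in $Y$ are \emph{outputs}, and the others are \emph{running}. A \emph{computation} $u\colon Z\rs Y$ is a local map from a space $Z$ into a machine over $Y$.

A \emph{step} joins a state $v$ to $v$ or to $\st v$. A \emph{link system} on $V$ is a space of \emph{links}, with a rank, in which every link $e$ joins two states and has a \emph{detour}. This is a path between the same two states, whose edges are steps or links of smaller rank than $e$. Edges may be traversed in either direction. The ends and the detour of $e$ must be local functions of $e$, so in particular detours have bounded length.

For computations $u,u'\colon Z\rs Y$, we write $u\sim u'$ if, for some link system on a machine containing both, there is a path from $u(x)$ to $u'(x)$ which is a local function of $x$.
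\end{definition}

One should think of a link as a claim that two states give the same output, and of its detour as the inductive step in a proof of this claim. Finitely many machines over $Y$ can be merged into one, by taking them to be disjoint outside $Y$, and likewise for link systems. Hence $\sim$ is an equivalence relation. It is preserved by substituting local maps, and it may be verified separately on the pieces of a local partition. Every local map $Z\to Y$ is a computation, with machine $Y$.

\begin{lemma}\label{lemmInd}
Let $u,u'\colon Z\rs Y$, let $Z_0$ be a subspace of $Z$, and let $p\colon Z\setminus Z_0\to Z$ be a local map which lowers some rank. If $u\sim u'$ on $Z_0$, while $u\sim u\circ p$ and $u'\sim u'\circ p$ on $Z\setminus Z_0$, then $u\sim u'$.
\end{lemma}

\begin{proof}
Merge the given link systems, and add a link from $u(x)$ to $u'(x)$ for each $x\in Z$. Rank the new links above the old ones, and among themselves by the rank of $x$. For $x\in Z_0$ the detour is given. For any other $x$, it goes from $u(x)$ to $u(px)$, along the new link to $u'(px)$, and then to $u'(x)$.
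\end{proof}

Let $V$ be a machine over $Y$ and let $d\colon Z\times Y\rs Y'$. Add to the machine of $d$ a running state $\bar d(x,v)$ for each $(x,v)\in Z\times V$. It steps to $\bar d(x,\st v)$ if $v$ is running, and to $d(x,v)$ if $v$ is an output. We rank the new states above the old ones, and among themselves by the rank of $v$. Then $D=\bar d$ satisfies
\begin{equation}\label{eqExt}
D(x,v)\sim D(x,\st v)\quad\text{for }v\in V,\qquad D(x,y)\sim d(x,y)\quad\text{for }y\in Y.
\end{equation}
By Lemma~\ref{lemmInd}, \emph{every computation $D$ that satisfies \eqref{eqExt} is equivalent to $\bar d$}. In particular, enlarging $V$ does not affect $\bar d$, up to $\sim$. For $c\colon Z\rs Y$ with machine $V$, we write $[y\leftarrow c]\,d$ for the computation $x\mapsto\bar d(x,c(x))$. It runs $c$, calls the output $y$, and then runs $d$.

\begin{lemma}\label{lemmCat}
Spaces and computations modulo $\sim$ form a category with finite products, in which the composite of $c$ and $d$ is $[y\leftarrow c]\,d(y)$. Local maps compose and pair as usual.
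\end{lemma}

\begin{proof}
If $d\sim d'$, then $\bar d\sim\bar{d'}$, since both satisfy \eqref{eqExt}. If $c\sim c'$, then also $[y\leftarrow c]\,d\sim[y\leftarrow c']\,d$. Indeed, $v\mapsto\bar d(x,v)$ takes steps to steps, so we may copy the link system for $c\sim c'$ with $x$ as an additional parameter. If $c$ is a local map into $Y$, then $[y\leftarrow c]\,d\sim d(x,c(x))$ by \eqref{eqExt}. Furthermore,
\begin{align*}
[y\leftarrow c]\,y&\sim c,\\
[y\leftarrow c]\,d&\sim d\qquad\text{if $d$ does not depend on $y$},\\
\big[z\leftarrow[y\leftarrow c]\,d\big]\,e&\sim[y\leftarrow c]\,[z\leftarrow d]\,e\qquad\text{if $e$ does not depend on $y$},\\
[y\leftarrow c]\,[y'\leftarrow c]\,d(y,y')&\sim[y\leftarrow c]\,d(y,y).
\end{align*}
To see this, take for $D(x,v)$, respectively, $v$, $d(x)$, $[z\leftarrow[y\leftarrow v]\,d]\,e$ and $[y\leftarrow v]\,[y'\leftarrow v]\,d(y,y')$. By the congruence properties just proved, these satisfy \eqref{eqExt} for $y$, $d$, $[z\leftarrow d]\,e$ and $d(y,y)$.

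We thus have a category, in which a one-point space is terminal. Define $\langle c,c'\rangle=[y\leftarrow c]\,[y'\leftarrow c']\,(y,y')$, which respects $\sim$. By the first three laws, its projections are $c$ and $c'$. By the fourth, any $h$ is equivalent to the pair of its projections. So products exist.
\end{proof}

A \emph{program} is a many-sorted term whose function symbols are computations between non-empty spaces. By Lemma~\ref{lemmCat}, every program denotes a computation up to $\sim$, and equational reasoning about programs is sound for $\sim$. An \emph{assertion} is a Boolean combination of equations between programs. Equality tests and connectives are local maps, so an assertion is itself a program with values in $\{0,1\}$. We call it \emph{certified} if it is equivalent to the constant $1$.

\begin{lemma}\label{lemmLogic}
Every true assertion whose function symbols are local maps is certified. An equation $s=t$ is certified if and only if $s\sim t$. Certified assertions, read with their variables universally quantified, are closed under logical consequence.
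\end{lemma}

\begin{proof}
An assertion of the first kind denotes the local map $1$. If $s\sim t$, then $(s=t)\sim(t=t)\sim1$. Conversely, the local identity $x=(\text{if }x=y\text{ then }y\text{ else }x)$ shows that $(s=t)\sim1$ implies $s\sim t$.

Certified assertions are closed under substitution, so they include all tautologies. If $\varphi$ and $\varphi\to\psi$ are certified, then $\psi\sim(1\to\psi)\sim(\varphi\to\psi)\sim1$. The axiom $x=y\to f(x)=f(y)$ is certified, as we see by treating the local cases $x=y$ and $x\neq y$ separately. The last claim now follows from Herbrand's theorem.
\end{proof}

\begin{lemma}\label{lemmRec}\
\begin{enumerate}
\item For programs $g$ and $h$ of suitable sorts, there is a computation $F$ such that $F(0,x)=g(x)$ and $F(n+1,x)=h(n,x,F(n,x))$ are certified.
\item If $\varphi(0,x)$ and $\varphi(n,x)\to\varphi(n+1,x)$ are certified, then so is $\varphi(n,x)$.
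\end{enumerate}
In particular, every quantifier-free theorem of $\PRA$ is certified.
\end{lemma}

\begin{proof}
Lemma~\ref{lemmInd}, with $p(n+1,x)=(n,x)$, gives the rule
\begin{equation}\label{eqRule}
\text{if }G(n+1,x)\sim G(n,x),\text{ then }G(n,x)\sim G(0,x).
\end{equation}

Let $f\colon Y\rs Y$ have machine $V$. Define a machine over $Y$ with running states $I(n,v)$, for $n\in\N$ and $v\in V$, ranked by $n$ and then by $v$. If $v$ is running, then $I(n,v)$ steps to $I(n,\st v)$. For $y\in Y$, the state $I(n+1,y)$ steps to $I(n,f(y))$, and $I(0,y)$ steps to $y$. Lemma~\ref{lemmInd} yields $I(0,v)\sim v$. Hence the map $D$ given by $D(I(n,v))=I(n+1,v)$ and $D(y)=f(y)$ satisfies \eqref{eqExt} for $d=f$. It follows that $I(0,y)=y$ and $I(n+1,y)=f(I(n,y))$ are certified.

Apply this to $f(i,x,y)=(i+1,x,h(i,x,y))$, and let $J_1,J_2,J_3$ be the components of $I(n,(0,x,g(x)))$. The assertion $J_1=n\wedge J_2=x$ provably has the same truth value at $n+1$ as at $n$, and it is certified for $n=0$. So it is certified, by \eqref{eqRule}. Thus $F=J_3$ satisfies the first item.

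For the second, define $A(0,x)=\varphi(0,x)$ and $A(n+1,x)=A(n,x)\wedge\varphi(n+1,x)$. Distinguishing whether $n$ is zero or a successor, we certify $A(n,x)\to\varphi(n,x)$. The hypothesis then gives $A(n+1,x)\sim A(n,x)$. By \eqref{eqRule}, $A(n,x)\sim1$.
\end{proof}

\begin{lemma}\label{lemmDescent}
Let $o$ be a program with values in a space $O$ of ordinals. If
\[\varphi(x)\to\varphi(f(x))\wedge o(f(x))<o(x)\]
is certified, then so is $\neg\varphi(x)$.
\end{lemma}

\begin{proof}
For $\alpha\in O$, let $\psi(\alpha,x)$ be $\varphi(x)\wedge o(x)=\alpha$. Let $g(\alpha,x)$ be the program whose value is $(o(f(x)),f(x))$ if $\psi(\alpha,x)$ holds, and $(\alpha,x)$ otherwise. Let $V$ be its machine. Let $d(\alpha,(\beta,y))$ be the computation which equals $\psi(\beta,y)$ if $\beta<\alpha$, and is the output $0$ otherwise. By the hypothesis and Lemma~\ref{lemmLogic},
\begin{equation}\label{eqDescent}
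\psi(\alpha,x)\sim\bar d(\alpha,g(\alpha,x)).
\end{equation}

We apply Lemma~\ref{lemmInd} to $\bar d$ and the constant $0$ on $O\times V$, ranking $(\alpha,v)$ by $\alpha$ and then by $v$. If $v$ is running, put $p(\alpha,v)=(\alpha,\st v)$. If $v$ is an output $(\beta,y)$ with $\beta<\alpha$, put $p(\alpha,v)=(\beta,g(\beta,y))$. In both cases $\bar d\sim\bar d\circ p$, by \eqref{eqExt} and \eqref{eqDescent}. At all other points $\bar d\sim0$. So $\bar d\sim0$ everywhere, and hence $\psi\sim0$. Now substitute $o(x)$ for $\alpha$.
\end{proof}

\section{From links to rules}\label{secRules}

A \emph{process} is a space $Q$ with a rank and finitely many local partial maps $Q\to Q$, its \emph{moves}, each of which lowers the rank. We first turn a link system into a process whose forks close in two moves. The idea is to subdivide a path again and again, while remembering only two or three consecutive pieces.

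\begin{proposition}\label{propTwo}
Let $u,u'\colon Z\rs Y$ with $u\sim u'$, and let $V$ be a machine which witnesses this. There is a process $Q\supseteq V$ such that:
\begin{enumerate}
\item the only moves from states of $V$ are the moves $v\to\st v$ with $v$ running;
\item every fork closes in two moves;
\item there is a local map $q\colon Z\to Q$ such that $u(x)$ and $u'(x)$ can both be reached from $q(x)$ in two moves.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $m$ bound the lengths of the detours and of the paths from $u(x)$ to $u'(x)$. We may assume that these paths are non-empty. A \emph{segment} is a path with at least one and at most $m$ edges. It is \emph{short} if it is a single step. Give all steps the same rank, below that of every link, and rank a segment by the largest rank of its edges and then by its length.

We cut each segment $e$ into consecutive segments $e^-$ and $e^+$, which together have the same ends as $e$. If $e$ has several edges, then $e^-$ is the first edge and $e^+$ is the rest. If $e$ is a single link, then $e^-$ is its detour, suitably oriented. If $e$ is short, then $e^-=e$. In the last two cases, $e^+$ is the constant step at the end of $e$. Thus short segments have the least rank and have short halves, while the halves of any other segment have smaller rank than it has.

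The space $Q$ consists of $V$, a state $\sP(e,f)$ for any two consecutive segments, and a state $\sT(e,f,g)$ for any three. Besides the moves inside $V$, we have
\begin{align*}
\sT(e,f,g)&\to\sP(e,f),\ \sP(f,g),\\
\sP(e,f)&\to v&&\text{where $v$ is the end of $e$},\\
\sP(e,f)&\to\sT(e^-,e^+,f^-),\ \sT(e^+,f^-,f^+)&&\text{unless $e$ and $f$ are both short}.
\end{align*}
Rank the new states above $V$, by the largest rank of their segments, and break ties by placing $\sT$ above $\sP$. Then every move lowers the rank. We check the forks.

\case{1}{forks at $\sP(e,f)$} Both $\sT$-successors move to $\sP(e^+,f^-)$, and from there to $v$, which is the remaining successor.

\case{2}{the fork at $\sT(e,f,g)$, with $f$ short} The two successors move to the two ends of $f$. These are equal, or else one moves to the other.

\case{3}{the fork at $\sT(e,f,g)$, with $f$ not short} We have
\[\sP(e,f)\to\sT(e^+,f^-,f^+)\to\sP(f^-,f^+)\leftarrow\sT(f^-,f^+,g^-)\leftarrow\sP(f,g).\]

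Finally, let $q(x)=\sT(e,f,g)$, where $f$ is the path from $u(x)$ to $u'(x)$, and $e$ and $g$ are the constant steps at its ends.
\end{proof}

A process may branch on arbitrary local formulas, whereas a rule has no side conditions. We remove the conditions by storing them in the position, in such a way that they hold exactly when the position is in normal form.

\begin{proposition}\label{propRealize}
For every process $Q$ there are a finite set of rules $R$ and an injective local map $(\theta,q)\mapsto\ulcorner\theta,q\urcorner\in\ve_0$ such that the moves of $R$ are exactly the pairs $(\ulcorner\theta,q\urcorner,\ulcorner\theta,q'\urcorner)$ for which $q\to q'$ is a move of $Q$ with parameter $\theta$.
\end{proposition}

\begin{proof}
A \emph{cell} is given by a tuple $\vec t$ of expressions and finitely many pairs $(s,s')$ of expressions in the variables of $\vec t$. Its points are the tuples $\vec t\sigma$ for which $\vec t\sigma$ and all $s\sigma,s'\sigma$ are normal forms, and $s\sigma<s'\sigma$ for each pair.

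Given finitely many terms, we can partition all tuples into finitely many cells, on each of which every term is given by an expression in normal form, and the order between the terms is constant. This follows by refining the partition one operation at a time. To apply $\hd$ or $\tl$ to a variable $y$, split the cell by substituting $0$ or $X^{y_1}+y_2$ for $y$. To compare expressions $s$ and $s'$, split it in three: add the pair $(s,s')$, add the pair $(s',s)$, or apply a most general unifier of $s$ and $s'$, if there is one. To evaluate $\cons(s,t)$, first compare $s$ with $\hd(t)$.

So we may partition the set of all $(\theta,q)$ with $q\in Q$ into cells $C_1,\dots,C_m$, on each of which the rank is given by expressions, and each move is either undefined or given by expressions. For the cell $C_a$, let $u_1,\dots,u_L$ list, in this order, the components of the rank, the numeral $a$, the entries of $\vec t$, and the expression
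\[X^{X^{s'}}+X^{X^s+X^s}\]
for each pair $(s,s')$. We pad with zeros so that $L$ does not depend on $a$. An instance of the displayed expression is normal if and only if $s$ and $s'$ are normal and $s<s'$.

If $x,y<\theta_c$, then $\om^x+y<\theta_{c+1}$. Since $Q$ is a space, we can therefore fix $c\geq2$ such that all the $u_i$ have values below $\theta_c$ on their cells. Put
\begin{equation}\label{eqCode}
E_a=X^{\theta_c\cdot L+u_1}+X^{\theta_c\cdot(L-1)+u_2}+\dots+X^{\theta_c+u_L},
\end{equation}
where $\theta_c\cdot j$ abbreviates $j$ summands $X^{\theta_{c-1}}$, and $\theta_{c-1}$ is written as a tower over the first entry of $\vec t$. For $(\theta,q)\in C_a$, let $\ulcorner\theta,q\urcorner$ be the corresponding instance of $E_a$. This instance is normal. Conversely, a normal instance of $E_a$ has normal $u_1,\dots,u_L$, so it comes from a point of $C_a$. From $\ulcorner\theta,q\urcorner$ we can read off $\theta$ and then the $u_i$, so the map is injective. For fixed $\theta$, codes are ordered lexicographically by $u_1,\dots,u_L$, so every move of $Q$ lowers the code.

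Suppose that a move is given on $C_a$ by expressions $\vec v$, where we include $\theta$. Let $C_{a'}$ be a cell with tuple $\vec t\,'$, its variables renamed apart. If $\vec v$ and $\vec t\,'$ have a most general unifier $\mu$, put $E_a\mu\to E_{a'}\mu$ into $R$. The variables on the right occur in $\vec t\,'\mu=\vec v\mu$, hence on the left. The instances of this rule in which both sides are normal are exactly the codes of those applications of the move which lead from $C_a$ to $C_{a'}$.
\end{proof}

\section{Independence}\label{secInd}

It remains to connect the numerical codes in Theorem~\ref{theoGentzen} with the actual ordinals on which the rules act. Let $O=[0,\theta]$.

\begin{lemma}\label{lemmCov}
Programs with values in $O$ may be defined by course-of-values recursion on $\N$, with certified defining equations.
\end{lemma}

\begin{proof}
Let $\lambda=\om^\theta$, and let $S$ be the space of ordinals below $\om^{\om^{\lambda+\om}}$. For $l\in S$, let $j(l)$ be the least element of $[\lambda,\lambda+\om)$ above $\hd(\hd(l))$. This is a local function of $l$. For $x\in O$, define
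\[\mathrm{push}(x,l)=\om^{\om^{j(l)}+x}+l,\qquad\mathrm{top}(l)=\min\{\theta,\tl(\hd(l))\}.\]
The first is a normal form and lies in $S$. Hence $\mathrm{top}(\mathrm{push}(x,l))=x$ and $\tl(\mathrm{push}(x,l))=l$, so $S$ serves as a space of lists.

By Lemma~\ref{lemmRec} we can define $T(n+1)=\mathrm{push}(x_n,T(n))$, where the new value $x_n$ is computed from $n$ and from entries $\mathrm{top}(\tl^i(T(n)))$. Induction on $i$ certifies that $\tl^i(T(n))=T(n-i)$ for $i\leq n$. So these entries are the earlier values.
\end{proof}

Code the closed expressions by numbers, so that $0$ codes $0$ and the code $\langle a,b\rangle$ of $X^s+t$ exceeds the codes $a,b$ of $s,t$. Define a program $n\mapsto|n|\in O$ by
\[|0|=0,\qquad|\langle a,b\rangle|=\min\{\theta,\om^{|a|}+|b|\}.\]

\begin{lemma}\label{lemmDecode}
The following assertion is certified: if $m\prec n$ are codes of normal forms and $|n|<\theta$, then $|m|<|n|$.
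\end{lemma}

\begin{proof}
We use induction on $m+n$. This is covered by Lemma~\ref{lemmRec}, as bounded quantifiers can be expressed by primitive recursion. Let $n=\langle a,b\rangle$. Then $|n|=\om^{|a|}+|b|>0$ and $|a|,|b|<\theta$, so we may assume that $m=\langle a',b'\rangle$.

If $a'=a$, then $b'\prec b$. The induction hypothesis gives $|b'|<|b|$, whence $|m|<|n|$. Otherwise $a'\prec a$ and $b'\prec n$, so $|a'|<|a|$ and $|b'|<|n|$. We conclude by the true local formula
\[x'<x\wedge y'<\om^x+y\to\om^{x'}+y'<\om^x+y.\qedhere\]
\end{proof}

\begin{theorem}\label{theoPA}
There is a finite set of rules $R$, all of whose forks close in two moves, such that the following are equivalent over $\PRA$.
\begin{enumerate}
\item $\Con(\PA)$.
\item $\forall k\,\D_k$.
\item $\D_2$.
\item $R$ has unique outcomes.
\end{enumerate}
In particular, $\D_2$ is a true $\Pi^0_1$ principle which is independent of $\PA$.
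\end{theorem}

\begin{proof}
Let $\varphi(x)$ be the assertion $\Bad(x)\wedge|\ord\,x|<\theta$. By Theorem~\ref{theoGentzen} and Lemmas~\ref{lemmRec} and~\ref{lemmDecode},
\[\varphi(x)\to\varphi(\red\,x)\wedge|\ord(\red\,x)|<|\ord\,x|\]
is certified. Lemma~\ref{lemmDescent} yields $u\sim0$, where $u\colon\N\rs\{0,1\}$ is the computation built for $\varphi$. Apply Proposition~\ref{propTwo} to $u$ and $0$, and then Proposition~\ref{propRealize}. We obtain a finite set of rules $R$ whose forks close in two moves. By Corollary~\ref{corTest}, $\PRA$ proves this, so (3) implies (4). Clearly (2) implies (3), and (1) implies (2) by Theorem~\ref{theoUpper}.

For the remaining implication, note that $u$ was built from local maps by finitely many compositions, pairings and iterations. By following this construction, $\PRA$ proves that the machine started at $u(x)$ reaches, in a primitive recursive number of steps, the truth value of $\varphi(x)$. The properties of $R$ and $q$ given by Propositions~\ref{propTwo} and~\ref{propRealize} are true local formulas, so $\PRA$ proves them too.

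Now argue in $\PRA$, and suppose that $\PA$ is inconsistent. Choose $x$ with $\Bad(x)$, and choose $\theta$ above the ordinal coded by $\ord\,x$. Then $|\ord\,x|$ is this ordinal, so $\varphi(x)$ holds. The position $\ulcorner\theta,q(x)\urcorner$ leads to $\ulcorner\theta,0\urcorner$. It also leads to $\ulcorner\theta,u(x)\urcorner$, and from there to $\ulcorner\theta,1\urcorner$. These are two different terminal positions, so (4) fails.

The final claim follows from G\"odel's second incompleteness theorem.
\end{proof}

\section{The Bachmann--Howard ordinal}\label{secKP}

We now pass to the ordinals of the ouroboros process. We use the collapsing function $\vartheta\colon\ve_{\Om+1}\to\Om$ of \cite[Section 3]{FMW}; see also \cite{BuchholzSurvey}. Its notations are of two sorts. A \emph{number} is $0$ or a normal form $\vartheta(\xi)+a$, where $\xi$ is a polynomial and $a$ is a number with no summand above $\vartheta(\xi)$. A \emph{polynomial} is $0$ or a normal form $\Om^\eta a+\gamma$, where $a>0$ is a number, $\eta$ and $\gamma$ are polynomials, and $\gamma<\Om^\eta$. The maximal coefficient is given by $0^*=0$ and $(\Om^\eta a+\gamma)^*=\max\{\eta^*,a,\gamma^*\}$. Both sorts are compared lexicographically, using the clause
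\begin{equation}\label{eqTheta}
\vartheta(\zeta)<\vartheta(\xi)\iff\big(\zeta<\xi\text{ and }\zeta^*<\vartheta(\xi)\big)\text{ or }\vartheta(\zeta)\leq\xi^*.
\end{equation}
The values of $\vartheta$ are additively indecomposable, $\vartheta(0)=1$, and $\xi^*<\vartheta(\xi)$. With $\Om_0=1$ and $\Om_{i+1}=\Om^{\Om_i}$, the numbers denote exactly the ordinals below the Bachmann--Howard ordinal $\sup_i\vartheta(\Om_i)$.

In this section, terms and local formulas are built from the following operations: the ordinal sum $\vartheta(\xi)+a$; the map $\Om^\eta a+\gamma$, read as $\gamma$ when this is not a normal form; the maps which return the components of a normal form (and $0$ on $0$); and $\xi\mapsto\xi^*$.

\begin{definition}
A \emph{conditional rule} consists of a local formula $\varphi(x)$ and a term $t(x)$, where $x$ and $t(x)$ are numbers. It allows a move from $a$ to $t(a)$ if $\varphi(a)$ holds and $t(a)<a$. The principle $\D^\vartheta_k$ states that every finite set of conditional rules, all of whose forks close in $k$ moves, has unique outcomes.
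\end{definition}

\begin{remark}
These positions are those of the ouroboros process, taken up to upgrades. Indeed, let $(C_i)_{i\in\N}$ be the canonical dynamical hierarchy of \cite{FMW}. By Propositions 4.7 and 4.11 there, the assignments $o_{C_i}$ are increasing and invariant under upgrades. The union of their images is unbounded in the Bachmann--Howard ordinal. By Proposition 7.4 there, it is cofinal in each of its own elements, so it has no gaps. A move thus amounts to finitely many upgrades followed by a decrease. We will not need this description.
\end{remark}

We use the ordinal analysis of $\KP$ in its finitary form: \emph{both parts of Theorem~\ref{theoGentzen} hold with $\KP$ in place of $\PA$, and numbers in place of ordinals below $\ve_0$}. The analysis is due to J\"ager \cite{Jaeger}; see \cite{Pohlers} for the well-ordering proofs. The functions $\red$ and $\ord$ come from Buchholz's finite notations for infinite derivations \cite{Buchholz91,Buchholz01}, and the passage between $\vartheta$ and the other collapsing functions is treated in \cite{BuchholzSurvey,RW}.

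The main new step is the analogue of Lemma~\ref{lemmSmall}. A polynomial has to be shortened without changing either its place in the order or its maximal coefficient.

\begin{lemma}\label{lemmSmallKP}
There is a primitive recursive function $g$ such that, provably in $\PRA$, every satisfiable local formula with $N$ terms has a solution with at most $g(N)$ symbols in each entry.
\end{lemma}

\begin{proof}
Fix a solution. Let $F$ consist of $0$, the polynomials that are values of terms in the formula, and the polynomials that are components of values of terms.

\smallskip\noindent\textsc{Step 1.} We find a strictly increasing map $\tau$ on $F$ such that $(\tau\xi)^*=\xi^*$, and
\[\tau(\Om^\eta a+\gamma)=\Om^{\tau\eta}a+\tau\gamma\]
whenever this normal form, $\eta$ and $\gamma$ all lie in $F$. The number of monomials in $\tau\xi$, including those inside exponents, will be bounded in terms of $N$. The coefficients are not yet shortened.

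Define the \emph{height} of $0$ to be $0$, and that of $\Om^\eta a+\gamma$ to be one more than the height of $\eta$. It is weakly increasing in the polynomial. Call a height \emph{occupied} if some element of $F$ has it. We enlarge $F$ to a set $G$ by going through the positive occupied heights from the top down. At height $h$, we add:
\begin{itemize}
\item for each $\xi\in G$ of height $h$, its leading exponent, and the exponent $\eta$ of some monomial $\Om^\eta a$ of $\xi$ with $\max\{\eta^*,a\}=\xi^*$;
\item for any two elements of $G$ of height $h$, the largest exponent at which their coefficients differ.
\end{itemize}
Everything added has height less than $h$. There are at most $|F|$ rounds, so $|G|$ is bounded primitive recursively in $N$.

A \emph{level} is an occupied height or a maximal interval of unoccupied heights. We define $\tau$ on $G$ level by level, from the bottom up, beginning with $\tau0=0$. We maintain that $\tau$ is strictly increasing and preserves ${}^*$, and that the images from one level have a common height, larger than the heights of all earlier images.

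\case{1}{an unoccupied level} Let $\xi_0<\dots<\xi_r$ be its elements in $G$. Take the least $k$ above $r$ and above the heights of all earlier images, and set
\[\tau\xi_i=\Om^{\Om_k+\Om_i}\,\xi_i^*.\]
As $\xi_i^*\geq1$, all requirements hold.

\case{2}{an occupied height $h$} Let $\tau\xi$ be the sum of $\Om^{\tau\eta}a$ over those monomials $\Om^\eta a$ of $\xi$ for which $\eta\in G$. The three kinds of exponent that we added preserve, respectively, the condition on heights, the maximal coefficient, and the order. For the first, note that all leading exponents have height $h-1$, so they lie in the level immediately below.

\smallskip
All non-zero elements of $F$ fall under Case 2, which gives the required equation. The bound on the number of monomials follows by induction on the at most $2|F|$ levels.

\smallskip\noindent\textsc{Step 2.} Let $A$ consist of $0$, the numbers that are values of terms or components of such values, and, for each $\xi\in F$, the number $\vartheta(\xi)$ and all coefficients of $\tau\xi$. Call $x\in A$ split if it has normal form $\vartheta(\xi)+z$ with $\xi\in F$ and $z\in A$. Define $\pi$ on $A$ as in Lemma~\ref{lemmCompress}, except that for $p=\vartheta(\xi)$ we now put $\hat p=\vartheta(\pi\tau\xi)$. Here $\pi\tau\xi$ is obtained by applying $\pi$ to all coefficients of $\tau\xi$. These are at most $\xi^*<p$, so the recursion is legitimate.

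The proof of Lemma~\ref{lemmCompress} used only that $\hat 1=1$, that $\hat p$ is additively indecomposable, and that $p\mapsto\hat p$ is strictly increasing. It thus suffices to show, when the recursion arrives at some $p=\vartheta(\xi)>1$ with $\xi\in F$, that $\pi u<\hat p$ for all $u<p$ in $A$. We use induction on $u$. Since $\hat p$ is infinite and additively indecomposable, we need only consider $u=\vartheta(\zeta)$ with $\zeta\in F$. If $u\leq\xi^*$, then
\[\pi u\leq\pi(\xi^*)=(\pi\tau\xi)^*<\hat p.\]
Otherwise $\zeta<\xi$ by \eqref{eqTheta}, and so $\pi\tau\zeta<\pi\tau\xi$. Moreover $(\pi\tau\zeta)^*=\pi(\zeta^*)<\hat p$ by the induction hypothesis. So $\pi u<\hat p$ by \eqref{eqTheta}.

The maps $\pi$ and $\pi\tau$ preserve the order, the maximal coefficients, and the normal forms of all values of terms. Hence, as in Lemma~\ref{lemmSmall}, they commute with every operation in the formula and take the solution to a solution. Its size is bounded primitive recursively in $N$.
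\end{proof}

\begin{theorem}\label{theoKP}
Over $\PRA$, the principles $\D_2^\vartheta$ and $\forall k\,\D_k^\vartheta$ are equivalent to $\Pi^0_1$ sentences, and each is equivalent to $\Con(\KP)$. So is the statement that one particular finite set of conditional rules, whose forks close in two moves, has unique outcomes.
\end{theorem}

\begin{proof}
Given Lemma~\ref{lemmSmallKP}, the proofs of Corollary~\ref{corTest} and Theorem~\ref{theoUpper} apply verbatim, with a primitive recursive bound for the test. We turn to the lower bound.

By \cite[Lemmas 3.3 and 3.4]{FMW}, $\vartheta(\xi)$ is an $\ve$-number exactly when $\xi\geq\Om$. For a number $a$, the value $\vartheta(a)$ is $\om^{a+1}$ if $a$ is an $\ve$-number plus a natural number, and $\om^a$ otherwise. These cases are local, so $\cons$, $\hd$ and $\tl$ are local maps on numbers. We let the parameter range over the numbers
\[\theta=\mu+\mu,\qquad\text{where $\mu=\vartheta(\Om^H)$ and $H$ is a polynomial.}\]
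Then $\mu$ and $H$ are local functions of $\theta$, and $\theta_0<\theta_1<\cdots$. Spaces consist of tuples of numbers, bounded as before. With these conventions, Section~\ref{secCert}, Proposition~\ref{propTwo} and Lemma~\ref{lemmCov} hold unchanged.

Proposition~\ref{propRealize} becomes simpler. Code $(\theta,q)$ as in \eqref{eqCode}, where $u_1,\dots,u_L$ just list the rank of $q$ and then $q$. This map is local and has a local inverse on a local set. So each move of $Q$ induces a decreasing local partial map on numbers, which is a finite union of conditional rules.

It remains to replace Lemma~\ref{lemmDecode}. We use the sorts
\[\mathrm{Num}=[0,\mu),\qquad\mathrm{Pol}=\{\xi\leq H:\xi^*<\mu\}.\]
By \eqref{eqTheta}, $\vartheta$ identifies $\mathrm{Pol}$ with a subspace of $\mathrm{Num}$. Note that $H\in\mathrm{Pol}$, and that the two sorts are closed under $\vartheta(\xi)+a$, under $\min\{H,\Om^\eta a+\gamma\}$ and under ${}^*$. By Lemma~\ref{lemmCov}, there is a program $|\cdot|$ which evaluates codes of numbers and polynomials using the first two of these operations.

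Let $p_j$ be the code of $\Om_j$. We reason with certified assertions, under the assumption that $h\geq1$ and $|p_h|<H$. The values $|p_j|$ are weakly increasing in $j$, so $|p_0|=1$ and $|p_{j+1}|=\Om^{|p_j|}$ for $j<h$. By induction on the code $s$ of a polynomial,
\[s\prec p_j\to|s|<|p_j|\qquad\text{for }j\leq h.\]
Indeed, if $s$ is not zero, then its leading exponent is below $p_{j-1}$ and its tail is below $p_j$.

Call a code \emph{small} if all polynomials occurring in it are below $p_h$. By the above, the minimum with $H$ has no effect when we evaluate a small code. A simultaneous induction on the total length of the codes involved now shows that, on small codes, $|\cdot|$ preserves normal forms, maximal coefficients and the order. Each step uses only the lexicographic clauses, the recursion for ${}^*$, or \eqref{eqTheta}. On codes these are theorems of $\PRA$, and on values they are true local formulas.

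Finally, $\PRA$ proves that every number $a<\vartheta(\Om_h)$ has a small code. For if $\xi$ occurs in $a$, then $\vartheta(\xi)\leq a$, whereas $\xi\geq\Om_h$ would give $\vartheta(\xi)\geq\vartheta(\Om_h)$. Let $\varphi(h,x)$ be the assertion that $\Bad(x)$ holds, $h\geq1$, $|p_h|<H$, and $\ord\,x$ codes a number below $\vartheta(\Om_h)$. We have certified
\[\varphi(h,x)\to\varphi(h,\red\,x)\wedge|\ord(\red\,x)|<|\ord\,x|.\]
If $\KP$ is inconsistent, then $\varphi(h,x)$ holds for some $x$ and $h$ with $H=\Om_{h+1}$. The proof now ends as for Theorem~\ref{theoPA}.
\end{proof}

\section{Phase transitions}

Let $\D_\infty$ be the principle in which every fork is only required to close in some finite number of moves. Let $\mathrm{PRWO}(\ve_0)$ be the scheme stating that no primitive recursive sequence in $\ve_0$, with parameters, decreases forever. It is equivalent to the $1$-consistency of $\PA$ \cite{FS}, and so lies at the level of Goodstein's original theorem.

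\begin{theorem}\label{theoPhase}
Over $\PRA$, the following hold.
\begin{enumerate}
\item $\D_1$ and $\D_1^\vartheta$ are provable.
\item For each $k\geq2$, $\D_k$ is equivalent to $\Con(\PA)$, and $\D_k^\vartheta$ to $\Con(\KP)$.
\item $\D_\infty$ is equivalent to $\mathrm{PRWO}(\ve_0)$.
\end{enumerate}
\end{theorem}

\begin{proof}
If forks close in one move, then any two sequences of moves from a common position, of lengths $m$ and $n$, can be completed to an $m\times n$ grid whose edges are moves or equalities. This construction is primitive recursive. If both sequences end in terminal positions, then these equal the far corner of the grid. This proves the first item. The second follows from Theorems~\ref{theoPA} and~\ref{theoKP}.

For the third, assume $\mathrm{PRWO}(\ve_0)$. The largest position reachable from $\alpha$ in exactly $n$ moves decreases with $n$ for as long as it exists. So only finitely many positions are reachable, and Newman's argument becomes an ordinary induction over a finite set.

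Conversely, let $f(z,n)$ be primitive recursive, with codes of ordinals as values. We use the ladder that shows Newman's lemma to fail without termination (see \cite{Huet}). Consider a process with terminal states $(z,i)$ for $i<3$, and with states $(z,\alpha,n)$ for $\alpha\leq\theta$. Each $(z,\alpha,n)$ has two moves, which start two machines that carry $z$ and $\alpha$ as parameters. Both machines test whether $\alpha=|f(z,n)|$, and end in $(z,2)$ if not. If the test succeeds, the first ends in $(z,n\bmod2)$. The second computes $\beta=|f(z,n+1)|$, and moves to $(z,\beta,n+1)$ if $\beta<\alpha$ and to $(z,2)$ otherwise. Rank the non-terminal states first by $\alpha$, and then by the progress of the machine. Proposition~\ref{propRealize} turns this process into a set of rules.

Now suppose that $f(z,\cdot)$ decreases forever, and take $\theta$ above its first value. By unification, we may restrict the rules to these values of $z$ and $\theta$. Forks occur only at the states $(z,\alpha,n)$. If the test fails, both branches end in $(z,2)$. If it succeeds, the fork closes because the first machine gives the same result at $n$ and at $n+2$. But $(z,|f(z,0)|,0)$ leads both to $(z,0)$ and to $(z,1)$, so $\D_\infty$ fails.
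\end{proof}

\section{Concluding remarks}

The ordinals that measure how long a Goodstein process runs also measure, one quantifier lower, how hard it is to prove that its outcome is well defined. The resulting principles are equivalent to consistency statements. Unlike the termination principles, they add no provably total functions to $\PA$ or $\KP$.

The principle $\D_2$ is short, but the set of rules in Theorem~\ref{theoPA} is very large, and we have not written it out. It would be interesting to find a small one. We also do not know whether the conditions on the rules can be removed in Theorem~\ref{theoKP}.

Our proofs use two features of a notation system: its order is given by local clauses, and satisfiable local formulas have small solutions. The first is common to the usual systems. The second needed a separate argument for $\vartheta$, and proving it for iterated collapsing functions is the natural next step towards a $\Pi^0_1$ diamond principle for $\Pi^1_1$-comprehension.

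\end{document}
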